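\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}

\title[Field size on planar networks with cycles]{Linear codes on planar multicast networks with cycles and the size of the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the four color theorem, two symbols can be multicast on an acyclic planar network by a linear code over $\F_3$, whatever the number of receivers. On a network with directed cycles, the algebraic theory of network codes imposes a further, global condition: the relations at the nodes must have full rank. It has been suggested that the bound for planar networks persists for cyclic networks with a linear algebraic solution.

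We show that, with the full rank condition, it does not. We construct a planar network with two flows and a single directed cycle which is solvable over $\F_q$ if and only if $q\ge4$, and we prove that solvability over $\F_3$ is NP-complete for planar networks with two flows.

We also prove that a constant bound does hold: every planar network with two flows is solvable over every field with at least five elements. The only field for which the question remains undecided is $\F_4$.

\medskip\noindent{\sc 2020 MSC.} 94A29; 05C10, 05C15, 68Q17.

\noindent{\sc Keywords.} Network coding, planar networks, directed cycles, edge vectors, field size, graph coloring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Network coding allows a source to transmit $h$ symbols simultaneously to all receivers joined to it by $h$ edge-disjoint paths \cite{ACLY}, and linear codes over a sufficiently large finite field are enough for this purpose \cite{LYC,KM}. The required field size is unbounded already for $h=2$, where the problem is one of graph coloring with the points of a projective line \cite{RL,FS}.

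It is therefore natural to ask how the field size depends on the topology of the network. For acyclic planar networks with two flows, the four color theorem implies that $\F_3$ suffices \cite{EGS,XLW}. Yin, Wang, Li, Wang and Xue \cite{YWL} formulated the NC-Minor Conjecture, which predicts that $\F_q$ suffices in the absence of a $K_{q+2}$ minor, and proved it for two flows and $q\le4$. Their proofs are written for acyclic networks, and they remark \cite[Section III-A]{YWL} that this hypothesis may be weakened to the existence of a linear algebraic solution.

In the presence of directed cycles, the local coding rules no longer compute the symbols one after another. They form a linear system, and the algebraic theory of \cite{KM,LS} requires this system to be nonsingular, so that the message determines the symbol on every edge. Following \cite{LS}, we call such codes \emph{normal}. A coloring gives no control on the determinant of the system, which involves all cycles of the network at once. The general existence theorems \cite{KM,HKM,LS} provide normal solutions over fields whose size grows with the number of receivers. To our knowledge, no bound independent of this number has been proved for normal solutions on planar networks with cycles.

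\smallskip
\textbf{Main results.} For planar networks with two flows and arbitrary directed cycles, we show that:
\begin{enumerate}
\item A normal solution exists over every field with at least five elements (Theorem~\ref{thm:upper});
\item There is a network with one directed cycle which has a normal solution over $\F_q$ if and only if $q\ge4$ (Theorem~\ref{thm:example});
\item The existence of a normal solution over $\F_3$ is an NP-complete problem (Theorem~\ref{thm:np}).
\end{enumerate}
Since planar graphs have no $K_5$ minor, the second statement disproves the extension of the NC-Minor Conjecture to normal codes on cyclic networks, already for two flows and $q=3$.

The first statement follows from a coloring theorem (Theorem~\ref{thm:coloring}): six points of the projective line suffice to color a planar graph so that the linear relations carried by a given sparse family of triangles are independent. The sparsity condition is the one familiar from scene analysis \cite{Wh} and from hypertrees \cite{CT}. The proof identifies two neighbors of a vertex of small degree, as in the contraction proof of the five color theorem \cite{Kai}. The new point is that the two neighbors may be chosen so that their identification also certifies the rank condition. We pass from networks to graphs by the subtree decomposition of \cite{FS}. The cycle used in the lower bounds is that of the shuttle network discussed in \cite{LS}.

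\smallskip
\textbf{Final remarks and open problems.} The smallest field which works for all planar networks with two flows is thus $\F_4$ or $\F_5$. We do not know which.

The negative results concern normal codes. They do not contradict the theorems on acyclic networks. Nor do they concern the narrower reading of the remark in \cite{YWL} in which the network is assumed to have a solution without circular dependence among its edges. Finally, we do not treat three or more flows. In that case we know of no constant bound for planar networks, even acyclic ones.

\section{Multicast networks and systems of edge vectors}\label{sec:networks}

We use the following conventions throughout the paper:
\begin{enumerate}
\item $\F$ is a field, and $\F_q$ is the field with $q$ elements;
\item Networks have \emph{nodes}, whereas the auxiliary undirected graphs have \emph{vertices};
\item A \emph{color} is a line through the origin of $\F^2$. There are $q+1$ colors over $\F_q$.
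\end{enumerate}

\begin{definition}\textbf{Networks with two flows.}
A network $\N$ is a finite loopless directed multigraph with a distinguished node $s$, the source, and a set of other nodes, the receivers. We assume that there are two edge-disjoint directed paths from $s$ to each receiver. The network is planar if its underlying graph is planar.

We always adjoin a node $s_0$ and two \emph{input edges} $i_1,i_2$ from $s_0$ to $s$. This preserves planarity.
\end{definition}

\begin{definition}\label{def:normal}\textbf{Normal solutions \cite{KM,LS}.}
A linear code over $\F$ is a matrix $K=(k_{ef})$ with entries in $\F$, indexed by the edges, such that $k_{ef}=0$ unless the head of $e$ is the tail of $f$. The code is \emph{normal} if $\det(\Id-K)\ne0$. In this case there is a unique system of edge vectors $E_f\in\F^2$ such that
\begin{equation}\label{eq:system}
E_{i_1}=(1,0),\qquad E_{i_2}=(0,1),\qquad E_f=\sum_e k_{ef}E_e\quad(f\ne i_1,i_2).
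\end{equation}
A \emph{normal solution} is a normal code for which the vectors entering each receiver span $\F^2$.
\end{definition}

The weight $w(C)$ of a closed directed trail $C=(e_1,\dots,e_l)$ is $k_{e_1e_2}k_{e_2e_3}\cdots k_{e_le_1}$. Decomposing permutations into cycles gives the standard expansion
\begin{equation}\label{eq:det}
\det(\Id-K)=\sum_{\{C_1,\dots,C_r\}}(-1)^r\,w(C_1)\cdots w(C_r),
\end{equation}
over all collections of pairwise edge-disjoint closed trails, including the empty one. See \cite[Section 3.2]{AG} for this computation for the relations among edge vectors on a planar network.

\begin{remark}\label{rem:cut}
A directed graph with a normal solution automatically has two edge-disjoint paths to each receiver. Indeed, let $Z$ be a set of nodes containing a receiver but not $s_0$, and suppose that $m$ edges enter $Z$. The scalar equations $y_f=\sum_e k_{ef}y_e$ for the edges $f$ with tail in $Z$ are independent by normality. They involve only these edges and the $m$ entering ones, so their solution space has dimension $m$. The two coordinates of the edge vectors are independent solutions. Hence $m\ge2$, and Menger's theorem applies.
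\end{remark}

\section{Colorings of full rank on planar graphs}\label{sec:coloring}

In this Section we prove the coloring theorem on which the upper bound is based.

\subsection{Sparse systems of triangles}

\begin{definition}\textbf{Sparse systems and tight sets.}
A \emph{system of triangles} $(H,\T)$ consists of a finite simple graph $H$ with vertex set $V$ and a finite family $\T$ of triples of pairwise adjacent vertices. For $X\subset V$ put
\[
\sigma(X)=|X|-\#\{\tau\in\T:\ \tau\subset X\},
\]
where triples are counted with multiplicity. The system is \emph{sparse} if $\sigma(X)\ge2$ whenever $|X|\ge2$. A set $X$ with $\sigma(X)=2$ is called \emph{tight}.
\end{definition}

Every pair of vertices is tight. When $H$ is planar, we do not require the triples to bound faces.

\begin{lemma}\label{lem:tight}\textbf{Properties of tight sets.}
In a sparse system:
\begin{enumerate}
\item If $X,Y$ are tight and $|X\cap Y|\ge2$, then $X\cup Y$ is tight;
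\item If $X$ is tight and $|X|\ge3$, then $H[X]$ is $2$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from sparsity and the inequality
$\sigma(X\cup Y)+\sigma(X\cap Y)\le\sigma(X)+\sigma(Y)$.

For the second, suppose that $H[X]-z$ is disconnected for some $z\in X$. Then $X=X_1\cup X_2$, where $X_1\cap X_2=\{z\}$, $|X_i|\ge2$, and each triple contained in $X$ lies in exactly one $X_i$. It follows that $\sigma(X)=\sigma(X_1)+\sigma(X_2)-1\ge3$, a contradiction.
\end{proof}

\begin{definition}\textbf{Colorings of full rank.}
A \emph{coloring} of $H$ over $\F$ assigns a non-zero vector $E_v\in\F^2$ to each vertex so that adjacent vertices receive linearly independent vectors.

A function $y:V\to\F$ is \emph{linear on} $X\subset V$ if there is a linear form $\varphi$ on $\F^2$ with $y(v)=\varphi(E_v)$ for all $v\in X$. Let $W$ be the space of functions which are linear on every triple of $\T$. Each triple imposes one linear equation, so that
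\begin{equation}\label{eq:dim}
\dim W\ge|V|-|\T|.
\end{equation}
The coloring has \emph{full rank} if equality holds.
\end{definition}

We shall use the following gluing rule. If $y$ is linear on $X$ and on $Y$, and $X\cap Y$ contains two adjacent vertices, then the two linear forms coincide and $y$ is linear on $X\cup Y$.

\subsection{The coloring theorem}

\begin{theorem}\label{thm:coloring}\textbf{Existence of colorings of full rank.}
Let $(H,\T)$ be a sparse system of triangles with $H$ planar. If $|\F|\ge5$, then it has a coloring of full rank over $\F$.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the empty graph being trivial. At least six colors are available. Put $n=|V|-|\T|$ and choose a vertex $v$ of degree at most five.

Let $\Lambda$ be the subgraph of $H$ formed by the edges $cd$ with $\{v,c,d\}\in\T$ and their endpoints. A cycle of length $l$ in $\Lambda$ would give $l$ triples on $l+1$ vertices, contrary to sparsity. So $\Lambda$ is a forest on at most five vertices without isolated vertices, and it has at most two components. By the gluing rule, for any coloring of $H$ and any component of $\Lambda$ with vertex set $N$,
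\begin{equation}\label{eq:glue}
\text{every $y\in W$ is linear on $N\cup\{v\}$.}
\end{equation}
In particular, if $\Lambda$ is not empty, then restriction to $V\setminus\{v\}$ is injective on $W$.

\smallskip
\emph{Case 0: $\Lambda$ is empty.} Color $(H-v,\T)$ by induction, and give $v$ a color not used by its neighbors. The value $y(v)$ is unconstrained, so $\dim W=(n-1)+1=n$.

\smallskip
\emph{Case 1: $\Lambda$ is a tree with vertex set $N$.} Let $a$ be a leaf of $\Lambda$ and $b$ its neighbor in $\Lambda$. Let $H'$ be the simple planar graph obtained by contracting the edge $va$ to the vertex $a$. Define $\T'$ by discarding $\{v,a,b\}$ and replacing each other triple $\{v,c,d\}$ by $\{a,c,d\}$. These are triangles of $H'$, and $|V'|-|\T'|=n$.

We check that the new system is sparse. Only a set $X\subset V\setminus\{v\}$ containing a new triple needs attention. Such a set contains $a$, and its new triples correspond to edges of a forest on $(X\cap N)\setminus\{a\}$. So there are at most $|X\cap N|-2$ of them. Let $t$ be the number of triples of $\T$ contained in $X$. Then
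\begin{align*}
2\le\sigma(X\cup N\cup\{v\})&\le |X|+|N\setminus X|+1-t-(|N|-1)\\
&=|X|-t-(|X\cap N|-2)\le\sigma'(X).
\end{align*}

Color $(H',\T')$ by induction, and give $v$ a color not used by its neighbors in $H$. By \eqref{eq:glue}, restriction embeds $W$ into the corresponding space $W'$. Hence $\dim W\le n$.

\smallskip
\emph{Case 2: $\Lambda$ has two components.} Their vertex sets are $N_1=\{a,b\}$ and $N_2$, with $|N_2|\in\{2,3\}$. Fix a plane embedding of $H$. The second component is connected and disjoint from the triangle $vab$, so it lies on one side of this triangle. We may therefore label the vertices so that the cyclic order of $N_1\cup N_2$ around $v$ is
\[
(a,b,c,d)\qquad\text{or}\qquad(a,b,c,m,d).
\]
In the first situation put $H^*=H$. In the second, add the edges $cm$ and $md$ to $H$ if they are missing. This preserves planarity, and it is enough to color the enlarged graph. Then let $H^*$ be obtained from $H$ by deleting $vm$ and adding $cd$ if it is missing.

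In both situations $H^*$ is a plane graph in which $a,b,c,d$ occur in this order around $v$. Consequently,
\begin{equation}\label{eq:cross}
\text{in $H^*-v$, every $a$--$c$ path meets every $b$--$d$ path.}
\end{equation}

\emph{Step 1: removal of $v$.} Let $\T_0$ consist of the triples of $\T$ which avoid $v$, together with $N_2$ if $|N_2|=3$. These are triangles of $H^*-v$, and $|\T_0|=|\T|-2$. Denote the corresponding set function by $\sigma_0$. For $X\subset V\setminus\{v\}$, a direct count gives
\[
\sigma_0(X)=
\begin{cases}
\sigma(X), & N_2\not\subset X,\\
\sigma(X\cup\{v\}), & N_2\subset X,\ N_1\not\subset X,\\
\sigma(X\cup\{v\})+1, & N_1\cup N_2\subset X.
\end{cases}
\]
Therefore $(H^*-v,\T_0)$ is sparse, and none of its tight sets contains $N_1\cup N_2$. In the rest of the proof, tightness refers to this system. The set $N_2$ is tight, so by Lemma~\ref{lem:tight}(1) no tight set contains $\{a,b,c,d\}$.

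\emph{Step 2: choice of two neighbors.} Call a pair of vertices \emph{blocked} if it is an edge of $H^*$ or lies in a tight set with at least three elements. We claim that $\{a,c\}$ and $\{b,d\}$ are not both blocked.

Otherwise there are tight sets $X\supset\{a,c\}$ and $Y\supset\{b,d\}$, each of which induces either a single edge or, by Lemma~\ref{lem:tight}(2), a $2$-connected graph. Since $X\cup Y$ is not tight, Lemma~\ref{lem:tight}(1) gives $|X\cap Y|\le1$. By \eqref{eq:cross}, there is a common vertex $z$. If $z\notin\{a,c\}$, there is an $a$--$c$ path in $X\setminus\{z\}$, and it avoids any $b$--$d$ path in $Y$. If $z\in\{a,c\}$, then $z\notin\{b,d\}$, and we exchange the roles of $X$ and $Y$. Both possibilities contradict \eqref{eq:cross}.

By symmetry, we may assume that $\{a,c\}$ is not blocked.

\emph{Step 3: contraction.} Let $H'$ be the simple planar graph obtained from $H$ by contracting $va$ and $vc$ to a single vertex $g$, and let $\T'$ be the image of $\T_0$. No triple of $\T_0$ contains both $a$ and $c$, and all triples of $\T'$ are triangles of $H'$. For the image $\{g,m,d\}$ of $N_2$, this follows from the edges $vm$, $vd$ and $md$ of $H$.

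If $g\in X'\subset V'$ and $|X'|\ge2$, the set $X=(X'\setminus\{g\})\cup\{a,c\}$ has at least three elements, and so it is not tight. Thus $\sigma'(X')=\sigma_0(X)-1\ge2$. On sets avoiding $g$ we have $\sigma'=\sigma_0$. Hence $(H',\T')$ is sparse. By induction it has a coloring with
\[
\dim W'=(|V|-2)-(|\T|-2)=n.
\]

\emph{Step 4: the color of $v$.} Put $E_a=E_c=E_g$. Since $a$ and $c$ are not adjacent, this gives a coloring of $H-v$. Let $W_0$ be the space of functions on $V\setminus\{v\}$ which are linear on every triple of $\T_0$. Counting equations gives $\dim W_0\ge n+1$, while the subspace of $W_0$ defined by $y(a)=y(c)$ is isomorphic to $W'$. Therefore $\dim W_0=n+1$, and some $y_0\in W_0$ satisfies $y_0(a)\ne y_0(c)$.

The function $y_0$ is linear on $N_1$ and on $N_2$, with uniquely determined forms $\varphi_1$ and $\varphi_2$. These forms differ at $E_g$, so they agree on exactly one color. The neighbors of $v$ use at most four colors. We choose $E_v$ outside these at most five colors, and obtain a coloring of $H$ with
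\[
\varphi_1(E_v)\ne\varphi_2(E_v).
\]
By \eqref{eq:glue}, restriction embeds $W$ into $W_0$. The function $y_0$ is not in the image, because its extension would have to take both values $\varphi_1(E_v)$ and $\varphi_2(E_v)$ at $v$. Hence $\dim W\le n$, and \eqref{eq:dim} completes the proof.
\end{proof}

\section{Normal solutions over fields with at least five elements}\label{sec:upper}

We now associate a sparse system of triangles to a planar network. We first remove superfluous edges by means of the following theorem.

\begin{theorem}\textbf{\cite{Lov}}
Let $D$ be a finite directed multigraph with a node $s_0$, and let $\lambda_D(u)$ be the maximal number of edge-disjoint directed paths from $s_0$ to $u$. There is a spanning subgraph $D'$ in which every node $u\ne s_0$ has in-degree $\lambda_{D'}(u)=\lambda_D(u)$.
\end{theorem}

Apply this to a plane network $\N$ with its input edges, and discard isolated nodes. We call the result the \emph{reduced network}. Only two edges leave $s_0$, so every other remaining node has in-degree one or two. Call a node \emph{full} if its in-degree is two. The source and all receivers are full. Each full node is reached from $s_0$ by two edge-disjoint paths in the reduced network.

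\begin{definition}\textbf{Subtrees \cite{FS}.}
An edge of the reduced network is \emph{initial} if its tail is $s_0$ or a full node. Every other edge has a unique predecessor. Since all nodes are reachable from $s_0$, following predecessors leads to an initial edge. The \emph{subtree} of an initial edge $e$ consists of $e$ and all edges which lead back to it in this way. We say that it \emph{starts} at the tail of $e$, and we denote the set of subtrees by $V$.
\end{definition}

A path from $s_0$ which uses an edge of a subtree also uses its initial edge. Apply this to two edge-disjoint paths to a full node $u$ which meet $u$ only at their ends. It shows that the two edges entering $u$ belong to distinct subtrees $a_u,b_u$, neither of which starts at $u$. Thus all edges at $u$ belong to distinct subtrees. List these subtrees in their cyclic order around $u$:
\[
\Gamma_u=\{a_u,g_1,\dots,g_l\}.
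\]
Here $b_u$ is one of the $g_j$, and $l-1$ is the out-degree of $u$.

Let $H$ be the simple graph on $V$ whose edges are all the pairs $a_ug_j$ $(1\le j\le l)$ and $g_jg_{j+1}$ $(1\le j<l)$, for all full nodes $u$. Let $\T$ be the family of all triples $\{a_u,g_j,g_{j+1}\}$.

\begin{lemma}\label{lem:system}\textbf{The system of triangles of a planar network.}
The graph $H$ is planar, the system $(H,\T)$ is sparse, and $|\T|=|V|-2$.
\end{lemma}

\begin{proof}
Remove small disks around $s_0$ and the full nodes. What remains of the subtrees is a collection of disjoint trees in the plane. Inside the disk of each full node, the prescribed edges of $H$ can be drawn as non-crossing chords. Contracting the trees shows that $H$ is planar.

Each full node contributes as many triples as there are subtrees starting at it, and exactly two subtrees start at $s_0$. Hence $|\T|=|V|-2$.

To prove sparsity, let $X\subset V$ with $|X|\ge2$, and let $U$ be the set of full nodes $u$ with $|X\cap\Gamma_u|\ge3$. If $U$ is empty, then $\sigma(X)=|X|\ge2$. Otherwise put $Y=X\cup\bigcup_{u\in U}\Gamma_u$. A node $u\in U$ contributes at most $|X\cap\Gamma_u|-2$ triples inside $X$, and each element of $Y\setminus X$ lies in some $\Gamma_u$ with $u\in U$. Therefore
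\[
\sigma(X)\ge|X|-\sum_{u\in U}\bigl(|X\cap\Gamma_u|-2\bigr)\ge|Y|-\sum_{u\in U}\bigl(|\Gamma_u|-2\bigr).
\]
The right-hand side is the number of subtrees in $Y$ which do not start in $U$.

Take two edge-disjoint paths from $s_0$ to a node of $U$, and stop each at its first node in $U$. The subtrees of their last edges belong to $Y$. The initial edges of these subtrees lie on the two stopped paths. So the subtrees are distinct and do not start in $U$, and $\sigma(X)\ge2$.
\end{proof}

\begin{theorem}\label{thm:upper}\textbf{A constant field size for planar networks with cycles.}
Every planar network with two flows has a normal solution over every field with at least five elements.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:system} and Theorem~\ref{thm:coloring}, the system $(H,\T)$ has a coloring with $\dim W=2$. At each full node $u$ the subtrees $a_u,b_u$ are adjacent in $H$, so their vectors form a basis. This applies to the source. After a change of basis, we may thus assume that the subtrees of $i_1$ and $i_2$ carry $(1,0)$ and $(0,1)$.

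Give every edge of the reduced network the vector of its subtree. At nodes of in-degree one, let all coefficients be $1$. At a full node, use the coefficients which express each outgoing vector in the incoming basis. Set to zero all coefficients involving a discarded edge, and give such edges the zero vector. Then \eqref{eq:system} holds, and the vectors entering each receiver span $\F^2$.

It remains to prove normality. Suppose that scalars $y_f$ satisfy $y_f=\sum_e k_{ef}y_e$ for all edges $f$. Then $y$ vanishes on the input edges and on the discarded edges, and it is constant on each subtree. As a function on $V$, it is linear on every $\Gamma_u$, by the choice of the coefficients at $u$. Thus $y\in W$.

The functions $v\mapsto\varphi(E_v)$, with $\varphi$ a linear form, make up a two-dimensional subspace of $W$, which is therefore all of $W$. The form representing $y$ vanishes at $(1,0)$ and $(0,1)$. Hence $y=0$, and $\Id-K$ is invertible.
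\end{proof}

\section{Planar networks without normal solutions over $\F_3$}\label{sec:lower}

In this Section we show that the rank condition can force both diagonals of a quadrilateral to have differently colored ends. This produces non-planar coloring problems on planar networks.

\subsection{Three operations on plane networks}

We build a plane network $\N$ together with an abstract graph $\Omega$. The vertices of $\Omega$ are certain nodes of $\N$, called \emph{relays}, each of which has exactly one incoming edge. A \emph{test} $uv$ is a new receiver with one incoming edge from each of the relays $u,v$ and no outgoing edges. We draw it as a curve joining $u$ to $v$, and we add the edge $uv$ to $\Omega$.

We begin with the source, two relays $u_1,u_2$ fed by it, and the test $u_1u_2$. At every stage we maintain a \emph{frontier}: a sequence of distinct relays, consecutively joined by tests, which runs along the outer face. Initially it is $(u_1,u_2)$. The following operations are performed in the outer face.

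\begin{enumerate}
\item[(I)] \textbf{Insertion}, $(u,v)\mapsto(u,w,v)$. Add a relay $w$ and the tests $uw,wv$. Inside the triangle $uwv$ put a node with incoming edges from $u,v$ and an outgoing edge to $w$.
\item[(D)] \textbf{Deletion}, $(u,x,v)\mapsto(u,v)$. Add the test $uv$, enclosing $x$.
\item[(S)] \textbf{Shuttle}, $(u,x,v)\mapsto(u,p',v)$. Add a relay $p$ with the tests $pu,px,pv$, and then a relay $p'$ with the tests $p'u,p'v$. Inside the quadrilateral $upvp'$ put two nodes $m,m'$ and the edges
\[
u\to m,\qquad v\to m',\qquad m\to p\to m'\to p'\to m.
\]
Add also the edges $uv$ and $pp'$ to $\Omega$, without adding the corresponding tests to $\N$.
\end{enumerate}

All three operations preserve the planarity of $\N$. In (S), the paths $pmp'$ and $pm'p'$ run side by side across the quadrilateral, with $m$ on the side of $u$.

\begin{proposition}\label{prop:equiv}\textbf{Normal solutions and colorings of $\Omega$.}
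Let $\N$ and $\Omega$ be obtained by these operations. Then $\N$ has a normal solution over $\F_q$ if and only if $\Omega$ is $(q+1)$-colorable.
\end{proposition}

\begin{proof}
No operation adds an edge entering an older node. So the only closed trails are the $4$-cycles of the shuttles, and these are pairwise disjoint. By \eqref{eq:det}, the determinant is the product of the factors $1-w(C)$ over these cycles. A code is therefore normal if and only if none of them has weight $1$.

Write $E_w$ for the vector entering a relay $w$. Every edge leaving $w$ carries a multiple of $E_w$. At a shuttle, the equations \eqref{eq:system} take the form
\[
E_p=\alpha E_u+\xi E_{p'},\qquad E_{p'}=\beta E_v+\eta E_p,
\]
where $\xi\eta$ is the weight of the cycle. In particular,
\begin{equation}\label{eq:shuttle}
(1-\xi\eta)E_p=\alpha E_u+\xi\beta E_v.
\end{equation}

Suppose that a normal solution is given. The two vectors of every test are independent. Since $\xi\eta\ne1$ and $E_p$ is not proportional to $E_u$, equation \eqref{eq:shuttle} shows that $E_u,E_v$ are independent. If $E_p,E_{p'}$ were proportional, the tests $pu$ and $pv$ would force $\alpha=\beta=0$. Then \eqref{eq:shuttle} would give $E_p=0$, which is impossible. So the vectors $E_w$ form a coloring of $\Omega$ over $\F_q$.

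Conversely, take a coloring of $\Omega$ over $\F_q$. Let the source send the prescribed vectors to the first two relays, and let each relay forward its vector. The two inputs of any node feeding another relay come from adjacent vertices of $\Omega$, so that node can produce the prescribed output. At a shuttle we have $\alpha\ne0$, since $E_p,E_{p'}$ are independent. As $E_u,E_v$ are also independent, the right-hand side of \eqref{eq:shuttle} is non-zero. Hence $\xi\eta\ne1$. The code is normal, and every receiver gets two independent vectors.
\end{proof}

Since $\Omega$ has no loops, $\N$ has a normal solution over every sufficiently large field. By Remark~\ref{rem:cut}, it is indeed a network with two flows.

\begin{theorem}\label{thm:example}\textbf{The field $\F_3$ does not suffice.}
There is a planar network with two flows, fourteen receivers and one directed cycle which has a normal solution over $\F_q$ if and only if $q\ge4$.
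\end{theorem}

\begin{proof}
Start from the frontier $(a,r_1)$ and perform the operations
\begin{align*}
(a,r_1)&\xrightarrow{\rm I}(a,r_2,r_1)\xrightarrow{\rm I}(a,r_2,b,r_1)\xrightarrow{\rm I}(a,r_2,b,r_5,r_1)\\
&\xrightarrow{\rm S}(a,r_4,b,r_5,r_1)\xrightarrow{\rm D}(a,r_4,r_5,r_1)\xrightarrow{\rm D}(a,r_5,r_1),
\end{align*}
where the shuttle has $p=r_3$ and $p'=r_4$. There are $1+6+5+2=14$ tests. The graph $\Omega$ consists of the cycle $r_1r_2r_3r_4r_5$, the edge $ab$, and all ten edges $ar_j,br_j$. Its chromatic number is $3+2=5$, and Proposition~\ref{prop:equiv} applies.
\end{proof}

\begin{remark}
This example shows where the four color argument breaks down. Give $a$ and $b$ the same color, and color the $5$-cycle with the three remaining colors of $\F_3^2$. Every node then has its outputs in the span of its inputs, and every receiver gets two independent vectors. However, the two equations of the shuttle are proportional, so they do not determine the symbols on the cycle.
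\end{remark}

\subsection{NP-completeness}

\begin{theorem}\label{thm:np}\textbf{Solvability over $\F_3$ is NP-complete.}
It is NP-complete to decide whether a planar network with two flows has a normal solution over $\F_3$.
\end{theorem}

\begin{proof}
A proposed code can be checked by linear algebra, so the problem is in NP. We reduce from the $3$-colorability of planar graphs, which is NP-complete \cite{GJS}. By Proposition~\ref{prop:equiv}, it is enough to control the $4$-colorings of $\Omega$. We use three composite operations, and describe how a $4$-coloring of the previously constructed graph extends.

\emph{Comparison.} Apply (S) to $(u,x,v)$. The coloring extends if and only if $u$ and $v$ have different colors. In that case $p$ takes the fourth color, and $p'$ takes the color of $x$. So the colors on the frontier do not change.

\emph{Creation}, $(z,v)\mapsto(z,w,z',v)$. Perform
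\begin{align*}
(z,v)&\xrightarrow{\rm I}(z,d,v)\xrightarrow{\rm I}(z,d,e,v)\xrightarrow{\rm S}(z,d',e,v)\xrightarrow{\rm I}(z,d',z',e,v)\\
&\xrightarrow{\rm D}(z,d',z',v)\xrightarrow{\rm I}(z,w,d',z',v)\xrightarrow{\rm D}(z,w,z',v).
\end{align*}
After the third step, $z,d',e,v$ have four different colors. The relay $z'$ is adjacent to $d',e,v$, so it takes the color of $z$. The relay $w$ can take any other color: choose for $d$ a color different from those of $z,v,w$.

\emph{Removal}, $(z,w,z',v)\mapsto(z,v)$, where $z$ and $z'$ have the same color. Insert a relay $d$ between $w$ and $z'$, and then delete $z'$, $w$ and $d$ in this order. Every coloring extends, by giving $d$ a color different from those of $z,w,v$.

Now let $P$ be a planar graph. In polynomial time one can construct a visibility representation of $P$ \cite{RT,TT}. Its vertices are disjoint closed vertical segments. Each edge is a horizontal segment which joins the segments of its endpoints and meets no other vertical segment.

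Sweep a horizontal line upwards. Starting from $(z_0,b)$, we maintain a frontier
\[
(z_0,w_1,z_1,\dots,w_l,z_l,b),
\]
where $w_1,\dots,w_l$ correspond to the vertical segments met by the line, from left to right, and all $z_j$ are forced to have the color of $z_0$. At the lower end of a vertical segment we apply a creation in the appropriate position. An edge of $P$ joins two consecutive segments $w_j,w_{j+1}$, and we apply a comparison to $(w_j,z_j,w_{j+1})$. At the upper end of a vertical segment we apply a removal. Events at the same height are processed in this order.

The construction has size linear in that of $P$. In any $4$-coloring of $\Omega$, the relays representing vertices of $P$ avoid the color of $z_0$ and give a proper $3$-coloring of $P$. Conversely, every proper $3$-coloring of $P$ extends to a $4$-coloring of $\Omega$ by the descriptions above.
\end{proof}

\end{document}
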